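\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Mbar}{\overline{\cM}}
\newcommand{\SBH}{S_{\mathrm{BH}}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Gluing Rules and Black Hole Entropy]
{Gluing Rules and the Bekenstein--Hawking Growth of Gopakumar--Vafa Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

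\begin{abstract}
We prove the lower bound in the Katz--Klemm--Vafa entropy conjecture, with the
predicted exponent $3/2$ and the predicted constant, for almost all members of a
sequence of closed symplectic Calabi--Yau six-manifolds that begins with the
Schoen threefold. The exceptional members may depend on the charge.
We show that the Gopakumar--Vafa invariants of the $N$-th manifold are polynomials
in $N$, and that their derivatives at $N=0$ are given by the Igusa cusp form.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the size of the all-genus curve counts of a closed Calabi--Yau
manifold. For local toric surfaces these counts are given by Iqbal's formula,
which Zhou \cite{Zho} proved by organizing them into a Feynman sum.
For closed manifolds they carry information about gravity,
and string theory predicts how fast they grow.

According to Gopakumar and Vafa \cite{GV}, the Gromov--Witten invariants in a class
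$\beta$ encode an index $\Omega(\beta)$ of supersymmetric particles in five dimensions.
For large $\beta$ such a particle is a black hole. Katz, Klemm and Vafa \cite{KKV}
conjectured that $\log|\Omega(\beta)|$ is asymptotic to its Bekenstein--Hawking entropy
\begin{equation}\label{eqn:BH}
\SBH(\beta)=2\pi\cdot\frac{J^3}{6},\qquad\text{where }\ \beta=\frac{J^2}{2}
\end{equation}
for a K\"ahler class $J$. When $\beta$ is multiplied by $r$,
the entropy is multiplied by $r^{3/2}$.

There is strong numerical evidence for the conjecture \cite{HKMT, AKP},
and there is a physical derivation for elliptic fibrations when the fiber degree is
much larger than the other degrees \cite{Vaf}.
For the product of a K3 surface and an elliptic curve $E$, the microscopic count goes back
to Strominger and Vafa \cite{SV}. Its mathematical form is the Igusa cusp form
conjecture \cite{KKV, OPa}, proved by Oberdieck and Pixton \cite{OPi1}
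using work of Oberdieck and Shen \cite{OS}. That theorem concerns {\em reduced} invariants.
The ordinary invariants of $K3\times E$ in the same classes are zero.
As far as we know, growth of order $\exp(cr^{3/2})$ has not been established in the
literature for the ordinary index of closed Calabi--Yau manifolds.

We consider closed symplectic six-manifolds $X_1,X_2,\dots$ with $c_1(X_N)=0$ and
$\pi_1(X_N)=\bZ/N$. The first is the Schoen threefold.
Each is a sum of two copies of the product of a rational elliptic surface and an
elliptic curve. Sums of this kind were studied by Akhmedov \cite{Akh}; see also \cite{BK}.
The $X_N$ share a rank $18$ lattice of charges $Q=(k,d,\gamma)$ and a cubic form,
so the predicted entropy $\SBH(Q)$ does not depend on $N$.
When $k$ and $\gamma$ are coprime, we evaluate the sum
$$\sum_{N=1}^k\frac{(-1)^{N-1}}{N}\binom kN\,\Omega(X_N;Q)$$
in closed form. When all charges tend to infinity at the same rate $r$,
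we show that its logarithm is $\SBH(Q)+O(r^{1/2})$. It follows that
$$\log|\Omega(X_N;Q)|\ \ge\ (1-o(1))\,\SBH(Q)$$
for at least one $N\le k$. More generally, this holds for all but at most $k-1$
values of $N$ in any range $N\le \exp(o(r^{1/2}))$ (see Theorem \ref{thm:Main}).

This is less than the full conjecture in two respects.
We do not control which values of $N$ are exceptional,
so we do not obtain the bound for one fixed manifold such as $X_1$.
And we have a matching upper bound only for the alternating sum, not for its terms.

The proof has three steps. The symplectic sum formula expresses the invariants of all
the $X_N$ by one Feynman sum, in which only the propagator depends on $N$.
The symmetries of the vertex make this sum a polynomial in $N$ of degree at most $k$.
Next, the value $N=0$ corresponds to $K3\times E$, and we show that the derivative
there is a reduced invariant. Lastly, we observe that the relevant specialization of
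the Igusa product has nonnegative coefficients, so that a single factor gives the lower bound.

Several ideas come from earlier work.
Oberdieck and Pixton \cite{OPi2} used the same decomposition of the Schoen threefold
and found the relation with the Igusa form for $k=1$.
The description of reduced classes by families is due to Bryan and Leung \cite{BL}
and to Maulik and Pandharipande \cite{MP2}.
Degenerations of reduced classes appear in \cite{MPT},
and the torsion refinement of the diagonal that we meet in \S\ref{sec:Formula}
is of the type studied by Blomme and Carocci \cite{BC}.
The single factor in the last step is the long string of \cite{DMVV}.

Section \ref{sec:Manifolds} defines the manifolds, the charges and the index.
Section \ref{sec:Feynman} sets up the Feynman rule and proves polynomiality.
The derivative at $N=0$ is identified in Section \ref{sec:Reduced}.
Section \ref{sec:Proof} contains the main theorem, and Section \ref{sec:Examples}
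gives examples.

\section{A Sequence of Calabi--Yau Manifolds}
\label{sec:Manifolds}

\subsection{The building block}

Let $F\subset\bP^2$ be a smooth cubic, with a flex as origin.
Let $R$ be the blow-up of $\bP^2$ at nine distinct points cut out on $F$ by another cubic.
Then $R$ is an elliptic surface over $\bP^1$, and $F$ is a fiber.
The pairs $(R,F)$, with the nine points ordered, form a connected family.
Let $f$ be the class of $F$, let $s$ be the class of the last exceptional curve,
and put $W=s+f/2$. The orthogonal complement of $s$ and $f$ in $H_2(R,\bZ)$ is $E_8(-1)$.
We write a class as
$$\alpha=kW+af+\gamma,\qquad k=\alpha\cdot f,\quad a=\alpha\cdot W,\quad\gamma\in E_8,$$
so that $\alpha^2=2ka-|\gamma|^2$.
Denote by $\sigma(\alpha)\in F$ the sum of the points of a divisor of $\cO_R(\alpha)|_F$.
Note that $\sigma(f)=0$.

Let $E$ be an elliptic curve, and put
$$Y=R\times E,\qquad A=F\times E.$$
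The divisor $A\subset Y$ is anticanonical and has trivial normal bundle.
Curve classes on $Y$ are pairs $(\alpha,n)$, where $n$ is the degree over $E$.
Identify $F$ and $E$, as oriented groups, with $\bR^2/\bZ^2$,
using coordinates $(x_1,y_1)$ and $(x_2,y_2)$.
Give $Y$ a product K\"ahler form for which $F$ and $E$ have area one.
After an isotopy we may assume that it restricts to $dx_1dy_1+dx_2dy_2$ on $A$.

\subsection{Gluing}

A matrix $M=(m_{ij})\in SL_2(\bZ)$ defines a symplectomorphism
$$\phi_M(x,y)=(Mx,\,M^{-T}y)$$
of $A$, where $x=(x_1,x_2)^T$ and $y=(y_1,y_2)^T$.
Let $X_M$ be the symplectic sum \cite{Gom} of two copies of $Y$,
in which the point $p'\in A$ of the second copy is matched with the point
$\phi_M(p')$ of the first. The normal bundles are trivialized by the map to $\bP^1$.

The volume form of $Y$ with a simple pole along $A$ trivializes the canonical bundle of
$Y\setminus A$. Up to homotopy this trivialization is translation invariant on the neck
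$A\times S^1$. The gluing map is affine, so $c_1(X_M)=0$.
Since $R\setminus F$ is simply connected, van Kampen's theorem gives
$$\pi_1(X_M)=H_1(A)/(H_1(F)+\phi_{M*}H_1(F))=\bZ/m_{21}\oplus\bZ/m_{12}.$$
Put
$$N(M)=-m_{12}m_{21}=1-m_{11}m_{22}.$$

The identity matrix gives $K3\times E$.
The matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$
exchanges the two factors of $A$. The corresponding union $Y\cup_AY$ is a degeneration
of the Schoen threefold, the fiber product of two rational elliptic surfaces
\cite[\S 0.3]{OPi2}. We let $X_1$ be the Schoen threefold, and for $N\ge2$ we put
$$X_N=X_M,\qquad M=\begin{pmatrix}1&1\\-N&1-N\end{pmatrix}.$$
Thus each $X_N$ comes from a matrix with $N(M)=N$.

\subsection{Charges and entropy}

Two classes in $H^2(Y)$ which agree on $A$ under $\phi_M$ define a class on $Y\cup_AY$,
and hence on $X_M$. This class is unique up to torsion if $N(M)\neq0$.
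So every $X_N$ carries the classes
$$D=(f,0),\qquad L=(W+\pt_E,\,W+\pt_E),\qquad \xi=(\xi_1,\xi_2)\in E_8\oplus E_8.$$
The {\em charge} of $\beta\in H_2(X_N,\bZ)$ is $Q=(k,d,\gamma)$,
where $k=D\cdot\beta$, $d=L\cdot\beta$, and $\gamma\in E_8\oplus E_8$ is defined by
$\xi\cdot\beta=-\langle\xi,\gamma\rangle$. Put
$$\Delta=kd-\tfrac12|\gamma|^2.$$
We call $Q$ {\em admissible} if $k\ge1$ and no prime divides both $k$ and $\gamma$.

For a real class $J=t_0D+tL+\xi$ we have $J^3/6=t^2t_0-t|\xi|^2/2$ on every $X_N$.
Differentiating, we see that $J^2/2$ has charge
$$k=t^2,\qquad d=2tt_0-\tfrac12|\xi|^2,\qquad\gamma=t\xi .$$
Hence $\Delta=2t\cdot J^3/6$, and (\ref{eqn:BH}) becomes
\begin{equation}\label{eqn:S}
\SBH(Q)=\frac{\pi\Delta}{\sqrt k}.
\end{equation}

\subsection{The BPS index}

Let $\GW_g(X_N;Q)$ be the sum of the connected genus $g$ Gromov--Witten invariants of
$X_N$ over the classes of charge $Q$.
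The sum is finite, since the charge determines the symplectic area.
If $Q$ is admissible, these classes are primitive.
The Gopakumar--Vafa invariants are then defined by
\begin{equation}\label{eqn:GV}
\sum_{g\ge0}\GW_g(X_N;Q)\lambda^{2g-2}
=\sum_{g\ge0}n_g(X_N;Q)\left(2\sin\frac\lambda2\right)^{2g-2}.
\end{equation}
They are integers \cite{IP2}, and they vanish for large $g$ \cite{DIW}.
The index of \cite{KKV} with angular momentum $m$, and the total index, are
\begin{align*}
\Omega(X_N;Q,m)&=\sum_g\binom{2g+2}{g+1+m}n_g(X_N;Q),\\
\Omega(X_N;Q)&=\sum_m\Omega(X_N;Q,m)=\sum_g4^{g+1}n_g(X_N;Q).
\end{align*}
So $\Omega(X_N;Q)$ is $16$ times the value of (\ref{eqn:GV}) at $\lambda=\pi$.

\section{Feynman Rule for the Gluing}
\label{sec:Feynman}

\subsection{Two-colored graphs}

We use connected graphs $\Gamma$ with at least one edge, whose vertices are colored $1$ or $2$,
and whose edges join vertices of different colors.
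A vertex $v$ carries a genus $g_v$ and a curve class $(\alpha_v,n_v)$ of $Y$.
An edge $e$ carries a positive integer $\mu_e$, and we require
$\sum_{e\ni v}\mu_e=\alpha_v\cdot f$. Number the edges $1,\dots,\ell$, and put
$$m_\Gamma=\frac{\mu_1\cdots\mu_\ell}{|\Aut\Gamma|}.$$
The genus of $\Gamma$ is $b_1(\Gamma)+\sum_v g_v$.

Let $\alpha_i=kW+a_if+\gamma_i$ be the sum of the $\alpha_v$ of color $i$,
and let $n=\sum_vn_v$. The number $k=\sum_e\mu_e$ is the same for both colors, and
$\ell\le k$. The {\em class} of $\Gamma$ is $(\alpha,n)$,
where $\alpha$ is the image of $(\alpha_1,\alpha_2)$ in the lattice
$$\Lambda=\{(\alpha_1,\alpha_2)\in H_2(R,\bZ)^2:\ \alpha_1\cdot f=\alpha_2\cdot f\}/\bZ(f,-f).$$
The {\em charge} of $\Gamma$ is $(k,\,a_1+a_2+n,\,(\gamma_1,\gamma_2))$.
The charge and $n$ together determine $\alpha$.
If we write $\alpha^2=\alpha_1^2+\alpha_2^2=2h-2$, then
\begin{equation}\label{eqn:hn}
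h+kn=\Delta+1.
\end{equation}
If the charge is admissible, then $\alpha$ is primitive.
Denote by $G_g(Q)$ and $G_g(\alpha,n)$ the finite sets of graphs of genus $g$
with given charge and given class.

\subsection{Vertices and propagators}

The moduli space $\Mbar_v$ of relative stable maps to $(Y,A)$ with the data of $v$
has virtual dimension $\val(v)$. Evaluation at the contact points defines
$$w_v=\ev_*[\Mbar_v]^{vir}\in H_{2\val(v)}(A^{\val(v)},\bQ).$$
Put $\Mbar_\Gamma=\prod_v\Mbar_v$ and
$w_\Gamma=\prod_vw_v\in H_{4\ell}(A^\ell\times A^\ell,\bQ)$.
We write $p_e,p_e'\in A$ for the points at the ends of $e$ of colors $1$ and $2$.
Primes will always refer to color $2$.

The propagator of $e$ is the class dual to the condition $p_e=\phi_M(p'_e)$:
\begin{equation}\label{eqn:Propagator}
w_e(M)=\prod_{i=1}^2(dx_e-M\,dx'_e)_i\,(dy_e-M^{-T}dy'_e)_i .
\end{equation}
This expression makes sense for all $M\in SL_2(\bR)$. Define the amplitude
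$$\cA_\Gamma(M)=\int_{w_\Gamma}\prod_{e=1}^\ell w_e(M).$$
The symplectic sum formula \cite{LR, IP1} (see also \cite{TZ}) states that
\begin{equation}\label{eqn:Feynman}
\GW_g(X_M;Q)=\sum_{\Gamma\in G_g(Q)}m_\Gamma\,\cA_\Gamma(M).
\end{equation}
We need no refinement by rim tori, since they have charge zero.
For the Schoen threefold, (\ref{eqn:Feynman}) is J.~Li's degeneration formula \cite{Li}.

We may compute the $w_v$ algebraically, for the following reason.
In both the symplectic and the algebraic theory, the degeneration of $Y$ to
$Y\cup_A(A\times\bP^1)$ determines the $w_v$ from the absolute descendent invariants of $Y$,
through an invertible triangular system \cite{MP1, HLR}.
The absolute invariants agree in the two theories \cite{LT, Sie}.
The coefficients of the system are invariants of $(A\times\bP^1,A)$.
In classes with nonzero projection to $A$ these vanish, as one sees by deforming $A$.
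In fiber classes of genus $g>0$ they contain the factor $\lambda_g^2=0$.
What remains are genus zero relative invariants of $\bP^1$,
which are unobstructed and agree in the two theories.

\subsection{Symmetries of the vertex}

Write $p_e=(p_e^F,p_e^E)$.

\begin{lemma}\label{lm:Vertex}
{\rm (a)} On $\Mbar_v$ we have $\sum_{e\ni v}\mu_ep_e^F=\sigma(\alpha_v)$.
In particular, the cap product of $w_\Gamma$ with each of
$$\sum_e\mu_e\,dx_{1,e},\quad\sum_e\mu_e\,dy_{1,e},\quad
\sum_e\mu_e\,dx'_{1,e},\quad\sum_e\mu_e\,dy'_{1,e}$$
is zero.

{\rm (b)} Let $(u_R,u_E):C\to R\times E$ be the map underlying a point of $\Mbar_v$.
Then the divisor $\sum_{e\ni v}\mu_e[p_e^E]$ on $E$ is linearly equivalent to
$u_{E*}c_1(u_R^*\cO(F))$.

{\rm (c)} The class $w_v$ is invariant under $SL(H_1(F,\bR))\times SL(H_1(E,\bR))$,
acting simultaneously on all factors of $A^{\val(v)}$.
\end{lemma}

\begin{proof}
Suppose first that the target is not expanded.
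Then $u_R^*F$ is the sum of the contact points with multiplicities $\mu_e$.
Its push-forward to $F$ is the restriction of the divisor $u_{R*}[C]$,
whose class in $\Pic(R)=H^2(R,\bZ)$ is $\alpha_v$. This gives (a),
and pushing forward to $E$ gives (b).
In general, the part of the curve in a bubble $A\times\bP^1$ is a rational equivalence
between the contact cycles at its two ends, so the same conclusions hold.
The classes listed in (a) are thus pulled back by maps which are constant on $\Mbar_\Gamma$.

For (c) we use deformation invariance, and assume that $R$ has twelve nodal fibers.
Move $F$ among the smooth fibers of $R$, and move $E$ in moduli.
The monodromy fixes the curve classes of $Y$, and acts on $H_1(F)\oplus H_1(E)$ through
all of $SL_2(\bZ)\times SL_2(\bZ)$. So this group fixes $w_v$.
It is Zariski dense in $SL_2(\bR)\times SL_2(\bR)$.
\end{proof}

\subsection{Dependence on the gluing matrix}

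Introduce the following classes on $A^\ell\times A^\ell$:
\begin{align*}
\delta_e^F&=(p_e^F-p_e'^F)^*\pt_F,&
\delta_e^E&=(p_e^E-p_e'^E)^*\pt_E,&
\theta&=\Big(\sum_e\mu_ep_e'^E\Big)^*\pt_E.
\end{align*}

\begin{theorem}\label{thm:Polynomial}
There is a polynomial $P_\Gamma$ of degree at most $\ell$ such that
$\cA_\Gamma(M)=P_\Gamma(N(M))$ for all $M\in SL_2(\bR)$.
It satisfies $P_\Gamma(0)=0$ and
\begin{equation}\label{eqn:Derivative}
P_\Gamma'(0)=\frac1{\mu_1^2}\int_{w_\Gamma}
\theta\cdot\prod_{e=2}^\ell\delta_e^F\cdot\prod_{e=1}^\ell\delta_e^E .
\end{equation}
\end{theorem}

\begin{proof}
In the product of the two $x$-factors of (\ref{eqn:Propagator}),
the part quadratic in $M$ is a multiple of $\det M=1$.
The same holds for the two $y$-factors, and the entries of $M^{-T}$ are linear in those of $M$.
So $\cA_\Gamma$ is given by a polynomial of degree at most $2\ell$ in the $m_{ij}$.

If $T\in SL_2(\bR)$ is diagonal, then $\phi_T$ belongs to the group of Lemma \ref{lm:Vertex}(c).
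Applying it to the vertices of either color gives
$\cA_\Gamma(TM)=\cA_\Gamma(M)=\cA_\Gamma(MT)$.
We may therefore discard the monomials which are not invariant under both actions.
The remaining ones are $(m_{11}m_{22})^i(m_{12}m_{21})^j=(1-N)^i(-N)^j$ with $i+j\le\ell$.
This proves the first assertion.

Now take
$$M=\begin{pmatrix}1-uv&u\\-v&1\end{pmatrix},\qquad
M^{-T}=\begin{pmatrix}1&v\\-u&1-uv\end{pmatrix},\qquad N(M)=uv.$$
The two factors of $w_e(M)$ with $i=1$ are
$$a_e=dx_{1,e}-(1-uv)\,dx'_{1,e}-u\,dx'_{2,e},\qquad
b_e=dy_{1,e}-dy'_{1,e}-v\,dy'_{2,e}.$$
They are odd classes, so
$$\prod_{e=1}^\ell a_eb_e=\frac1{\mu_1^2}
\Big(\sum_e\mu_ea_e\Big)\Big(\sum_e\mu_eb_e\Big)\prod_{e=2}^\ell a_eb_e .$$
By Lemma \ref{lm:Vertex}(a), inside the integral over $w_\Gamma$ the two sums can be replaced by
$-u\sum_e\mu_e\,dx'_{2,e}$ and $-v\sum_e\mu_e\,dy'_{2,e}$.
The product of these is $uv\,\theta$. Hence $P_\Gamma(0)=0$.
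Dividing by $uv$ and letting $u,v\to0$ gives (\ref{eqn:Derivative}).
\end{proof}

\section{Degeneration of the Reduced Theory of $K3\times E$}
\label{sec:Reduced}

\subsection{Reduced invariants}

Let $S$ be a projective K3 surface, and let $\beta$ be a primitive curve class with
$\beta^2=2h-2$. The moduli space $\Mbar_g(S\times E,(\beta,n))$ of connected stable maps
has a reduced virtual class of dimension one. For any $\beta^\vee\in H^2(S,\bQ)$ with
$\beta\cdot\beta^\vee=1$, put
$$I_{g,h,n}=\int_{[\Mbar_{g,1}(S\times E,(\beta,n))]^{red}}\ev^*(\beta^\vee\cdot\pt_E).$$
This number depends only on $g,h,n$, and it is zero for $h<0$ \cite{OPa}.

Define integers $c(\cdot)$ by the elliptic genus of a K3 surface,
\begin{equation}\label{eqn:EllipticGenus}
\sum_{m\ge0}\sum_{j\in\bZ}c(4m-j^2)q^mp^j
=8\sum_{i=2}^4\frac{\vartheta_i(p,q)^2}{\vartheta_i(1,q)^2}
=2p+20+2p^{-1}+O(q),
\end{equation}
where the $\vartheta_i$ are the Jacobi theta functions.
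We have $c(m)=0$ for $m<-1$.
With $p=e^{\sqrt{-1}\lambda}$, the theorem of Oberdieck and Pixton
\cite[Theorem 1]{OPi1} reads
\begin{equation}\label{eqn:Igusa}
\sum_{g,h,n}I_{g,h,n}\lambda^{2g-2}q^h\tilde q^n
=\frac{\prod_{n\ge1}(1-\tilde q^n)^{24}}{(2\sin\frac\lambda2)^2}
\prod_{\substack{h,n\ge0,\ j\in\bZ\\(h,n)\ne(0,0)}}(1-p^jq^h\tilde q^n)^{-c(4hn-j^2)}.
\end{equation}
It is stated there for disconnected curves.
The numerator removes the unramified covers of the curves $\pt\times E$
and gives the connected invariants \cite{OPa}.

We will use another description of $I_{g,h,n}$.
Let $\cF$ be a line bundle on $S$ with $c_1(\cF)\cdot\beta=k>0$.
Sending a stable map $(u_S,u_E)$ to $u_{E*}c_1(u_S^*\cF)$ defines a morphism
$\Nm$ from the moduli space to $\Pic^k(E)\cong E$. In families it is given by
$\det Ru_{E*}u_S^*\cF\otimes(\det Ru_{E*}\cO)^{-1}$.

\begin{lemma}\label{lm:Norm}
We have $\int_{[\Mbar_g(S\times E,(\beta,n))]^{red}}\Nm^*\pt_E=k^2I_{g,h,n}$.
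\end{lemma}

\begin{proof}
Translation identifies $\Mbar_{g,1}$ with $\cM_0\times E$,
where $\cM_0$ is the locus on which the marked point maps to $0\in E$.
The reduced obstruction theory is equivariant, so the reduced class is pulled back from $\cM_0$.
Its cap product with $\ev^*c_1(\cF)$ is thus $z\times[E]$ for a zero-cycle $z$,
and $\deg z=kI_{g,h,n}$ by definition.
On each orbit, $\Nm$ is multiplication by $k$ followed by a translation, so it has degree $k^2$.
Hence the integral of $\ev^*c_1(\cF)\cdot\Nm^*\pt_E$ is $k^3I_{g,h,n}$.
By the divisor equation this is $k$ times the required integral.
\end{proof}

\subsection{Smoothing two rational elliptic surfaces}
\label{sec:Smoothing}

In the rest of this section we take the nine points to be the flexes of $F$.
This does not change the classes $w_v$, and it makes every $\sigma(\alpha)$ a torsion point.

For a torsion point $\tau\in F$, let $S_\tau$ be the union of two copies of $R$ in which
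$p'\in F$ on the second copy is identified with $p'+\tau$ on the first.
A pair $(\alpha_1,\alpha_2)$ of common degree $k$ on $F$ comes from a line bundle on $S_\tau$
if and only if
$$\psi(\alpha)=\sigma(\alpha_1)-\sigma(\alpha_2)-k\tau\in F=\Pic^0(F)$$
vanishes. So every such pair has a multiple which comes from a line bundle,
and $S_\tau$ is projective. Let $\cF$ be the line bundle given by $(0,f)$.

We recall some facts from \cite{Fr1, Fr2}; see also \cite[\S\S3--4]{AE}.
\begin{itemize}
\item[(i)] The Kuranishi space of $S_\tau$ has a smooth smoothing component $(V,0)$
of dimension $20$. Near the double curve the family has the form $z_1z_2=t$.
The smooth divisor $V_0=\{t=0\}$ parametrizes the locally trivial deformations
with $\psi(f,-f)=0$.
\item[(ii)] For a nearby smooth fiber $S$, the kernel of $H_2(S,\bZ)\to H_2(S_\tau,\bZ)$
is an isotropic lattice $I\cong H_1(F,\bZ)$. This map induces an isometry $I^\perp/I\cong\Lambda$.
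\item[(iii)] For $\beta\in I^\perp$, the period $\Pi_\beta$ of a generator of the relative
dualizing sheaf extends holomorphically to $V$.
On $V_0$ the periods of $I$ form the period lattice of the double curve,
and $\Pi_\beta$ modulo this lattice is the value of $\psi$ on the image of $\beta$ in $\Lambda$.
A line bundle on $S_\tau$ extends over the zero locus of its period.
\end{itemize}
Moving the eighteen points and the two plane embeddings of $F$ produces every small
variation of the homomorphism $\psi:\Lambda\to F$.
Hence classes which are linearly independent in $\Lambda$ have periods whose differentials
along $V_0$ are linearly independent.

The bundle $\cF$ is globally generated and has no higher cohomology.
So its extensions to nearby fibers are nef.

\subsection{The reduced degeneration formula}
\label{sec:Formula}

\begin{theorem}\label{thm:Reduced}
Let $\alpha\in\Lambda$ be primitive, of degree $k\ge1$ on $F$, with $\alpha^2=2h-2$. Then
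$$\sum_{\Gamma\in G_g(\alpha,n)}m_\Gamma P'_\Gamma(0)=k^2I_{g,h,n}.$$
\end{theorem}

\begin{proof}
Put $c_0=\sigma(\alpha_1)-\sigma(\alpha_2)$, and fix one of the $k^2$ points $\tau$
with $k\tau=c_0$. Then $\psi(\alpha)=0$ on $S_\tau$.
By (iii), $\alpha$ has a unique lift $\beta\in I^\perp$ with $\Pi_\beta(0)=0$.
This lift is primitive and has square $2h-2$.

{\em Step 1: a family over a surface.}
Choose an ample line bundle $\cH$ on $S_\tau$ such that the classes of $\cH$, $\cF$ and
$\alpha$ are linearly independent in $\Lambda$.
The locus in $V$ over which $\cH$ and $\cF$ extend is smooth and transverse to $V_0$.
The family over this locus is polarized, and hence algebraic.
In this locus choose a smooth algebraic surface $T$ through $0$, transverse to $V_0$,
such that $\Pi_\beta$ has a simple zero at $0$ on the curve $B=T\cap V_0$.
Let $\cS\to T$ be the family of surfaces.

We work over a small neighborhood $U\subset T$ of $0$, over which $\cS$ retracts onto $S_\tau$.
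Then $Z=\{\Pi_\beta=0\}\subset U$ is a disc meeting $B$ transversally at $0$.
Let $\cM\to U$ be the moduli space of connected genus $g$ stable maps to the expanded fibers of
$\cS\times E$, whose class in $H_2(S_\tau)\oplus H_2(E)$ is $(\alpha,n)$.
We use the constructions of \cite{Li} with parameters.
The space $\cM$ is proper over $U$, and it has a virtual class of dimension two
which is compatible with base change. The bundle $\cF$ defines a morphism $\Nm:\cM\to E$.

After shrinking $U$, the image of $\cM$ is contained in $Z$.
Indeed, a stable map over $b\in B$ forces $\psi(\alpha)=0$ at $b$, and so $b=0$.
Thus the image is an analytic set which meets $B$ at most in $0$.
A stable map to a smooth fiber has class $\beta+\rho$ with $\rho\in I$,
so each branch of the image at $0$ lies in the zero set of some $\Pi_{\beta+\rho}$.
This function then vanishes at $0$, which forces $\rho=0$.

It follows that the push-forward of $\Nm^*\pt_E\cap[\cM]^{vir}$ to the Borel--Moore homology
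of $Z$ is $\nu[Z]$ for some $\nu\in\bQ$.
If a smooth curve $C\subset U$ meets $Z$ transversally in one point, base change gives
\begin{equation}\label{eqn:nu}
\nu=\int_{[\cM|_C]^{vir}}\Nm^*\pt_E .
\end{equation}

{\em Step 2: the smooth fibers.}
Take $C$ disjoint from $B$, and let $S$ be the fiber over $C\cap Z$.
The periods of $I$ form a lattice at all points near $0$,
so $\beta$ is the only algebraic class of $S$ in $\beta+I$.
The family over $C$ is transverse to the Noether--Lefschetz divisor of $\beta$.
Its virtual class is therefore the reduced class of $\Mbar_g(S\times E,(\beta,n))$
\cite{MP2, KT}; the constant factor $E$ plays no role in this comparison.
If $h\ge0$, then $\beta$ is effective, because it has positive degree on the nef bundle $\cF$.
Lemma \ref{lm:Norm} now gives
\begin{equation}\label{eqn:Smooth}
\nu=k^2I_{g,h,n}.
\end{equation}
If $h<0$, both sides are zero.

{\em Step 3: the singular fibers.}
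Take $C=B$. The degeneration formula over $B$ writes $[\cM|_B]^{vir}$ as a sum over
$\Gamma\in G_g(\alpha,n)$, with coefficients $m_\Gamma$.
To obtain the term of $\Gamma$, we take the virtual class of the family $\Mbar_{\Gamma,B}$
of the spaces $\Mbar_\Gamma$, and impose that the two ends of every edge agree,
by the refined Gysin map. The conditions in $E$ give the factor $\prod_e\delta_e^E$.

The conditions in $F$ say that the differences of the ends, which define a map
$\Mbar_{\Gamma,B}\to F^\ell$, all vanish.
Here $F$ stands for the Jacobian of the double curve over $B$.
Factor the zero section as
$$\{0\}\subset K\subset F^\ell,\qquad K=\Big\{(z_e):\ \sum_e\mu_ez_e=0\Big\}.$$
Both inclusions are regular embeddings.
As in Lemma \ref{lm:Vertex}(a), the weighted sum of the differences is the function
$\psi(\alpha)$ on $B$. It has a simple zero at $0$.
So the Gysin map of $K\subset F^\ell$ is the Gysin map of $\{0\}\subset B$,
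and it produces the class $[\Mbar_\Gamma]^{vir}$ of the central fiber.

It remains to apply the Gysin map of $\{0\}\subset K$.
On the central fiber the differences are $p_e^F-p_e'^F-\tau$.
Let $K'$ be the translate of $K$ defined by $\sum_e\mu_ez_e=c_0$, and let
$$\kappa=(p_e^F-p_e'^F)_e:\ \Mbar_\Gamma\to K'.$$
Neither $K'$ nor $\kappa$ depends on $\tau$.
By Lemma \ref{lm:Vertex}(b), $\Nm^*\pt_E$ becomes $\theta$.
Comparing (\ref{eqn:nu}) with (\ref{eqn:Smooth}), we obtain
\begin{equation}\label{eqn:tau}
k^2I_{g,h,n}=\sum_\Gamma m_\Gamma\int_{[\Mbar_\Gamma]^{vir}}
\theta\cdot\kappa^*[(\tau,\dots,\tau)]\cdot\prod_{e=1}^\ell\delta_e^E ,
\end{equation}
where $[(\tau,\dots,\tau)]\in H^{2\ell-2}(K')$ is the class of the point.

{\em Step 4: the sum over $\tau$.}
Let $\mu=\gcd(\mu_1,\dots,\mu_\ell)$.
The connected components of $K'$ are the sets $\sum_e(\mu_e/\mu)z_e=y$, where $\mu y=c_0$.
Each of them contains $(k/\mu)^2$ of the points $(\tau,\dots,\tau)$.
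Each of them has degree $(\mu_1/\mu)^2$ over $F^{\ell-1}$ under the map
$(z_e)\mapsto(z_2,\dots,z_\ell)$. Therefore
$$\sum_{k\tau=c_0}\kappa^*[(\tau,\dots,\tau)]=\frac{k^2}{\mu_1^2}\prod_{e=2}^\ell\delta_e^F .$$
Sum (\ref{eqn:tau}) over the $k^2$ values of $\tau$, divide by $k^2$,
and compare with (\ref{eqn:Derivative}).
\end{proof}

\section{Proof of the Entropy Bound}
\label{sec:Proof}

\subsection{A sum rule}

\begin{theorem}\label{thm:SumRule}
Let $Q=(k,d,\gamma)$ be admissible. For every $g\ge0$, the invariant $\GW_g(X_N;Q)$ is a
polynomial in $N$ of degree at most $k$ with no constant term.
Its derivative at $N=0$ is
\begin{equation}\label{eqn:SumRule}
\sum_{N=1}^k\frac{(-1)^{N-1}}N\binom kN\GW_g(X_N;Q)=k^2\sum_{h+kn=\Delta+1}I_{g,h,n}.
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from (\ref{eqn:Feynman}) and Theorem \ref{thm:Polynomial},
since $\ell\le k$. Lagrange interpolation at $0,1,\dots,k$ shows that the derivative at $0$
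is the left-hand side of (\ref{eqn:SumRule}).
To obtain the right-hand side, group the graphs in $G_g(Q)$ by the value of $n$,
and use Theorem \ref{thm:Reduced} and (\ref{eqn:hn}).
\end{proof}

By (\ref{eqn:GV}), each $n_g(X_N;Q)$ is also a polynomial in $N$ of degree at most $k$
with no constant term. For large $g$ it vanishes at $N=1,\dots,k$, and hence identically.
So $\Omega(X_N;Q)$ and $\Omega(X_N;Q,m)$ are polynomials of the same kind.
Denote the derivative of $\Omega(X_N;Q)$ at $N=0$ by
$$\Omega'(Q)=\sum_{N=1}^k\frac{(-1)^{N-1}}N\binom kN\Omega(X_N;Q).$$

\subsection{A product with nonnegative coefficients}

Define positive integers $\rho(j)$ and $A_m$ by
$$\sum_{j\ge0}\rho(j)z^j=\prod_{i\ \mathrm{odd}}\left(\frac{1+z^i}{1-z^i}\right)^4,
\qquad A_m=8\rho(2m).$$
Put
\begin{equation}\label{eqn:Phi}
\begin{split}
\Phi_k(x)={}&\prod_{k\nmid h}\frac1{(1-x^h)^{16}(1-x^{2h})^4}
\cdot\prod_{k\mid h}\frac1{(1-x^h)^8(1-x^{2h})^8}\\
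&\cdot\prod_{h,n}\left(\frac{1+x^{h+kn}}{1-x^{h+kn}}\right)^{A_{hn}},
\end{split}
\end{equation}
where $h$ and $n$ run over the positive integers.
Every factor has constant term $1$ and nonnegative coefficients.

\begin{lemma}\label{lm:Product}
For admissible $Q$, the number $\Omega'(Q)$ is the coefficient of $x^{\Delta+1}$ in
$4k^2\Phi_k(x)$.
\end{lemma}

\begin{proof}
Multiply (\ref{eqn:SumRule}) by $\lambda^{2g-2}$ and sum over $g$.
The right-hand side becomes $k^2$ times the coefficient of $x^{\Delta+1}$ in
(\ref{eqn:Igusa}) at $q=x$, $\tilde q=x^k$.
Both sides are rational functions of $p$, regular at $p=-1$.
We evaluate there and multiply by $16$.

The function (\ref{eqn:EllipticGenus}) equals $24$ at $p=1$. At $p=-1$ it equals
$$8\left(\frac{\vartheta_3(1,q)^2}{\vartheta_4(1,q)^2}
+\frac{\vartheta_4(1,q)^2}{\vartheta_3(1,q)^2}\right)=16\sum_{m\ge0}\rho(2m)q^m,$$
by the product formulas for the theta constants, with $z=q^{1/2}$.
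So for $m\ge1$ the sum of $c(4m-j^2)$ over even $j$ is $A_m$,
and the sum over odd $j$ is $-A_m$. For $m=0$ the two sums are $20$ and $4$.

The factors of (\ref{eqn:Igusa}) with $h,n\ge1$ therefore give the last product in
(\ref{eqn:Phi}). The other factors give
$$\frac14\prod_{h\ge1}\frac1{(1-x^h)^{20}(1+x^h)^4}\cdot
\prod_{n\ge1}\frac{(1-x^{kn})^4}{(1+x^{kn})^4}.$$
Combining the $n$-th factor of the second product with the factor $h=kn$ of the first
gives the first line of (\ref{eqn:Phi}), divided by $4$.
\end{proof}

The transformation law of the theta constants gives
$\sum_j\rho(j)e^{-jt}\sim\frac14e^{\pi^2/2t}$ as $t\to0$ in any closed sector of the
right half plane. The sequence $\rho(j)$ is nondecreasing, because its generating function
is $1/(1-z)$ times a series with nonnegative coefficients.
By Ingham's Tauberian theorem \cite{Ing}, $\rho(j)$ is asymptotic to a positive multiple of
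$j^{-3/4}e^{\pi\sqrt{2j}}$. Hence there is a constant $C$ such that
\begin{equation}\label{eqn:Am}
C^{-1}m^{-3/4}e^{2\pi\sqrt m}\le A_m\le Ce^{2\pi\sqrt m}\qquad(m\ge1).
\end{equation}

\subsection{The entropy bound}

\begin{theorem}\label{thm:Main}
There is an absolute constant $C$ with the following property.
Let $Q=(k,d,\gamma)$ be an admissible charge with $\Delta\ge2k$,
and let $\SBH=\SBH(Q)$.

{\rm (a)} The number $\Omega'(Q)$ is positive, and
$$-C(\sqrt k+\log\SBH)\le\log\Omega'(Q)-\SBH\le C(\sqrt k+\SBH^{1/3}).$$

{\rm (b)} Let $N_0\ge k$. For all integers $1\le N\le N_0$, with at most $k-1$ exceptions,
\begin{equation}\label{eqn:Main}
\log|\Omega(X_N;Q)|\ \ge\ \SBH-k\log\frac{2eN_0}{k}-C(\sqrt k+\log\SBH).
\end{equation}

In particular, let $Q_r$ be admissible charges such that $Q_r/r$ tends, as $r\to\infty$,
to a real charge $Q_\infty$ with $k>0$ and $\Delta>0$.
Let $k_r$ be the first component of $Q_r$, and suppose that $N_0(r)\ge k_r$ and
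$\log N_0(r)=o(r^{1/2})$. Then
$$\log|\Omega(X_N;Q_r)|\ \ge\ (\SBH(Q_\infty)-o(1))\,r^{3/2}$$
for all but at most $k_r-1$ of the integers $1\le N\le N_0(r)$.
\end{theorem}

\begin{proof}
For the lower bound in (a), take $n=\lfloor\Delta/2k\rfloor\ge1$ and $h=\Delta+1-kn$.
Keeping only the factor $(h,n)$ in (\ref{eqn:Phi}), we get from Lemma \ref{lm:Product} that
$$\Omega'(Q)\ge8k^2A_{hn}.$$
We have $khn\ge kn(\Delta-kn)\ge\Delta^2/4-k^2\ge(\Delta/2-k)^2$.
By (\ref{eqn:S}) this gives
$$2\pi\sqrt{hn}\ge\SBH-2\pi\sqrt k .$$
Also $hn\le(\Delta+1)^2/4k\le\SBH^2$. The lower bound now follows from (\ref{eqn:Am}).

For the upper bound, let $\epsilon=\SBH^{-1/3}<1$ and $x=e^{-(\pi+\epsilon)/\sqrt k}$.
The logarithm of the first line of (\ref{eqn:Phi}) is $O(\sqrt k)$.
In the second line we have $x^{h+kn}\le e^{-\pi}$ and $2\sqrt{hn}\le(h+kn)/\sqrt k$.
By (\ref{eqn:Am}) its logarithm is at most a constant times
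$$\sum_{h,n\ge1}e^{-\epsilon(h+kn)/\sqrt k}
\le\frac{\sqrt k}{\epsilon}\cdot\frac1{\epsilon\sqrt k}=\frac1{\epsilon^2}.$$
The part of this sum coming from $n$ is $1/(e^{\epsilon\sqrt k}-1)$,
so we can improve the choice of $\epsilon$ as follows.
We have $2\pi\sqrt{hn}-\pi(h+kn)/\sqrt k=-\pi(\sqrt h-\sqrt{kn})^2/\sqrt k$,
and the asymptotic formula for $\rho$ gives $A_m\le Cm^{-3/4}e^{2\pi\sqrt m}$.
For fixed $n$, comparison with a Gaussian integral in the variable $\sqrt h$ gives
$$\sum_{h\ge1}h^{-3/4}e^{-\pi(\sqrt h-\sqrt{kn})^2/\sqrt k}=O(n^{-1/4}),$$
uniformly in $k$. (The terms with $h\ge kn/4$ contribute $O((kn)^{-1/4}k^{1/4})$,
and the others contribute $O((kn)^{1/4}e^{-\pi n\sqrt k/4})$.)
Thus for every $0<\epsilon<1$ the logarithm of the second line is at most a constant times
$\sum_nn^{-1}e^{-\epsilon n\sqrt k}=O(1+\log(1/\epsilon))$.
Since the coefficients of $\Phi_k$ are nonnegative,
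$$\log\Omega'(Q)\le\log\big(4k^2x^{-\Delta-1}\Phi_k(x)\big)
\le\SBH+O\big(\epsilon\SBH+\sqrt k+\log(1/\epsilon)\big).$$
Taking $\epsilon=1/\SBH$ in this estimate proves (a).

For (b), let $N_1<\dots<N_k$ be any integers in $[1,N_0]$.
The function $\Omega(X_N;Q)/N$ is a polynomial of degree at most $k-1$,
and its value at $0$ is $\Omega'(Q)$. By Lagrange interpolation,
$$\Omega'(Q)=\sum_{i=1}^k\frac{\Omega(X_{N_i};Q)}{N_i}\prod_{j\ne i}\frac{N_j}{N_j-N_i}.$$
Since $|N_j-N_i|\ge|j-i|$, the absolute values of the products add up to at most
$$\sum_{i=1}^k\frac{N_0^{k-1}}{(i-1)!\,(k-i)!}=\frac{(2N_0)^{k-1}}{(k-1)!}
\le\left(\frac{2eN_0}k\right)^k.$$
By (a), at least one of the $N_i$ satisfies (\ref{eqn:Main}).
So there cannot be $k$ exceptions.

For the last assertion, note that $k_r$ has order $r$ and $\Delta(Q_r)$ has order $r^2$.
Hence (b) applies for large $r$. Its main term is $(\SBH(Q_\infty)+o(1))r^{3/2}$,
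and its error terms are $o(r^{3/2})$.
\end{proof}

The bound (\ref{eqn:Main}) also holds for $\Omega(X_N;Q,m)$, for a suitable angular momentum
$m$ depending only on $Q$. Indeed,
$$\sum_m\Omega(X_N;Q,m)(-p)^m=\sum_gn_g(X_N;Q)(2-p-p^{-1})^{g+1}.$$
In (\ref{eqn:Igusa}) only factors with $|j|\le h+n$ occur.
So the derivative of $\Omega(X_N;Q,m)$ at $N=0$ vanishes unless $|m|\le\Delta+2$.
For some $m$ it is at least $\Omega'(Q)/(2\Delta+5)$, and the proof of (b) applies to this $m$.

\section{Examples}
\label{sec:Examples}

\subsection{The case $k=1$}

Every charge with $k=1$ is admissible, and Theorem \ref{thm:SumRule} gives
$$\GW_g(X_N;Q)=N\sum_{h+n=\Delta+1}I_{g,h,n}.$$
For $N=1$ this recovers the formula of Oberdieck and Pixton \cite[\S0.2]{OPi2}
for the section classes of the Schoen threefold,
with their two elliptic parameters set equal.

\subsection{A case with $k=2$}

Let $R$ be general. Let $\alpha_1$ be the sum of two disjoint sections,
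and let $\alpha_2$ be the class of the lines through one of the nine points.
Let $Q$ be the charge of $((\alpha_1,\alpha_2),0)$. It is admissible, with $k=2$ and $\Delta=-1$.
Neither $\alpha_1-f$ nor $\alpha_2-f$ is effective, and only one graph contributes in genus zero.
It has two vertices of color $1$, each with $w_v=[\pt\times E]$, joined to one vertex of color $2$.
The class of the latter is that of the torus
$$\{((z,y),(\sigma(\alpha_2)-z,y)):\ z\in F,\ y\in E\}\subset A^2.$$
Substituting into (\ref{eqn:Propagator}) gives
$$\GW_0(X_N;Q)=-4m_{11}m_{22}m_{12}m_{21}=4N(1-N).$$
This vanishes for the Schoen threefold, as it must, since $\alpha_1$ contains no connected curve.
Its derivative at $0$ is $4=k^2I_{0,0,0}$, in agreement with (\ref{eqn:SumRule}).
The degree bound in Theorem \ref{thm:SumRule} is attained.

\subsection{A ray of large charges}

Let $\gamma$ be a root of $E_8\oplus E_8$, and let $Q_r=(r,3r,\gamma)$.
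These charges are admissible, with $\Delta=3r^2-1$. Theorem \ref{thm:Main}(a) gives
$$\log\sum_{N=1}^r\frac{(-1)^{N-1}}N\binom rN\Omega(X_N;Q_r)=3\pi r^{3/2}+O(r^{1/2}).$$
By part (b), at least one of $X_1,\dots,X_r$ satisfies
$$\log|\Omega(X_N;Q_r)|\ge3\pi r^{3/2}-O(r).$$
Among $X_1,\dots,X_{r^2}$, the same inequality with error $O(r\log r)$
holds for all but a fraction $1/r$.

\begin{thebibliography}{99}

\bibitem{Akh} A. Akhmedov, {\em Simply connected symplectic Calabi--Yau 6-manifolds}, arXiv:1107.2623.

\bibitem{AKP} S. Alexandrov, A. Klemm, B. Pioline, {\em Large order enumerative geometry, black holes and black rings}, arXiv:2605.19552.

\bibitem{AE} V. Alexeev, P. Engel, {\em Compact moduli of K3 surfaces}, Ann. of Math. 198 (2023).

\bibitem{BK} S. Baldridge, P. Kirk, {\em Coisotropic Luttinger surgery and some new symplectic 6-manifolds with vanishing canonical class}, arXiv:1105.3519.

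\bibitem{BC} T. Blomme, F. Carocci, {\em Correlated Gromov--Witten invariants}, preprint, 2024.

\bibitem{BL} J. Bryan, N. C. Leung, {\em The enumerative geometry of K3 surfaces and modular forms}, J. Amer. Math. Soc. 13 (2000).

\bibitem{DMVV} R. Dijkgraaf, G. Moore, E. Verlinde, H. Verlinde, {\em Elliptic genera of symmetric products and second quantized strings}, Comm. Math. Phys. 185 (1997).

\bibitem{DIW} A. Doan, E. Ionel, T. Walpuski, {\em The Gopakumar--Vafa finiteness conjecture}, arXiv:2103.08221.

\bibitem{Fr1} R. Friedman, {\em Global smoothings of varieties with normal crossings}, Ann. of Math. 118 (1983).

\bibitem{Fr2} R. Friedman, {\em A new proof of the global Torelli theorem for K3 surfaces}, Ann. of Math. 120 (1984).

\bibitem{Gom} R. Gompf, {\em A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).

\bibitem{GV} R. Gopakumar, C. Vafa, {\em M-theory and topological strings II}, arXiv:hep-th/9812127.

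\bibitem{HLR} J. Hu, T.-J. Li, Y. Ruan, {\em Birational cobordism invariance of uniruled symplectic manifolds}, Invent. Math. 172 (2008).

\bibitem{HKMT} M.-x. Huang, A. Klemm, M. Mari\~no, A. Tavanfar, {\em Black holes and large order quantum geometry}, Phys. Rev. D 79 (2009).

\bibitem{Ing} A. E. Ingham, {\em A Tauberian theorem for partitions}, Ann. of Math. 42 (1941).

\bibitem{IP1} E. Ionel, T. Parker, {\em The symplectic sum formula for Gromov--Witten invariants}, Ann. of Math. 159 (2004).

\bibitem{IP2} E. Ionel, T. Parker, {\em The Gopakumar--Vafa formula for symplectic manifolds}, Ann. of Math. 187 (2018).

\bibitem{KKV} S. Katz, A. Klemm, C. Vafa, {\em M-theory, topological strings and spinning black holes}, Adv. Theor. Math. Phys. 3 (1999).

\bibitem{KT} M. Kool, R. Thomas, {\em Reduced classes and curve counting on surfaces I: theory}, Algebr. Geom. 1 (2014).

\bibitem{LR} A.-M. Li, Y. Ruan, {\em Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3-folds}, Invent. Math. 145 (2001).

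\bibitem{Li} J. Li, {\em A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).

\bibitem{LT} J. Li, G. Tian, {\em Comparison of algebraic and symplectic Gromov--Witten invariants}, Asian J. Math. 3 (1999).

\bibitem{MP1} D. Maulik, R. Pandharipande, {\em A topological view of Gromov--Witten theory}, Topology 45 (2006).

\bibitem{MP2} D. Maulik, R. Pandharipande, {\em Gromov--Witten theory and Noether--Lefschetz theory}, Clay Math. Proc. 18 (2013).

\bibitem{MPT} D. Maulik, R. Pandharipande, R. Thomas, {\em Curves on K3 surfaces and modular forms}, J. Topol. 3 (2010).

\bibitem{OPa} G. Oberdieck, R. Pandharipande, {\em Curve counting on $K3\times E$, the Igusa cusp form $\chi_{10}$, and descendent integration}, in K3 surfaces and their moduli, Progr. Math. 315 (2016).

\bibitem{OPi1} G. Oberdieck, A. Pixton, {\em Holomorphic anomaly equations and the Igusa cusp form conjecture}, Invent. Math. 213 (2018), arXiv:1706.10100.

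\bibitem{OPi2} G. Oberdieck, A. Pixton, {\em Gromov--Witten theory of elliptic fibrations: Jacobi forms and holomorphic anomaly equations}, Geom. Topol. 23 (2019), arXiv:1709.01481.

\bibitem{OS} G. Oberdieck, J. Shen, {\em Curve counting on elliptic Calabi--Yau threefolds via derived categories}, J. Eur. Math. Soc. 22 (2020).

\bibitem{Sie} B. Siebert, {\em Algebraic and symplectic Gromov--Witten invariants coincide}, Ann. Inst. Fourier 49 (1999).

\bibitem{SV} A. Strominger, C. Vafa, {\em Microscopic origin of the Bekenstein--Hawking entropy}, Phys. Lett. B 379 (1996).

\bibitem{TZ} M. F. Tehrani, A. Zinger, {\em On symplectic sum formulas in Gromov--Witten theory}, arXiv:1404.1898.

\bibitem{Vaf} C. Vafa, {\em Black holes and Calabi--Yau threefolds}, Adv. Theor. Math. Phys. 2 (1998).

\bibitem{Zho} J. Zhou, {\em Localizations on moduli spaces and free field realizations of Feynman rules}, arXiv preprint, October 2003.

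\end{thebibliography}

\end{document}
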